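\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[Modular towers over non-square fields]{An upper bound for modular towers of function fields over non-square finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
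\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\begin{abstract}
The best algebraic constructions of asymptotically good codes, with or without locality, rest on towers of function fields that come from Drinfeld modules or abelian varieties. When $q$ is a square, these towers attain the Drinfeld--Vl\u{a}du\c{t} bound $\sqrt q-1$. We prove that for every other $q=p^n$, such towers of bounded rank miss this bound by a factor of order $\sqrt p$. A Galois tower whose group acts with infinite image in rank $s$, either in characteristic $p$ or on the Tate module of an abelian variety, has limit at most $3\max(1,2s-4)\,p^{\lfloor n/2\rfloor}$. Wild ramification is allowed. The exponent is sharp, and Zink's bound for $q=p^3$ is optimal in rank three up to an additive constant. Over prime fields the limit is bounded independently of $p$. Hence, over large prime fields, the algebraic geometry bounds from these towers stay below the Gilbert--Varshamov bound for every locality.
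\end{abstract}

\maketitle

\section{Introduction}
Li, Ma and Xing \cite{LMX17} used automorphism groups in the Garcia--Stichtenoth tower to construct locally repairable codes beyond the Gilbert--Varshamov bound. Their alphabet size has to be a square. This restriction goes back to the origin of algebraic geometry codes. Over non-square fields the known modular towers fall short of the Drinfeld--Vl\u{a}du\c{t} bound, and over prime fields no modular construction with a large limit has been found. In this paper we show that, in bounded rank, neither defect can be repaired.

Throughout, $q=p^n$ with $p$ prime, and $m=\lfloor n/2\rfloor$.

\subsection{Towers, codes and some bounds}
For a function field $F$ with full constant field $\F_q$, let $g(F)$ be its genus and $N(F)$ its number of rational places. A \emph{Galois tower} is a chain $F_0\subset F_1\subset\cdots$ of such fields, each Galois over $F_0$, with $g(F_i)\to\infty$. We write
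\[
L=\bigcup_iF_i,\qquad G=\Gal(L/F_0),\qquad \lambda=\lim_{i\to\infty}\frac{N(F_i)}{g(F_i)},
\]
and call $\lambda$ the \emph{limit} of the tower. It is at most Ihara's constant $A(q)$, and Drinfeld and Vl\u{a}du\c{t} \cite{DV83} proved that
\begin{equation}\label{eq:DV}
A(q)\le\sqrt q-1.
\end{equation}

A code has locality $r$ if each coordinate is a function of at most $r$ others. From a tower with limit $\lambda$, the constructions in \cite{BTV17,LMX17,MX20} give codes of locality $r$ and relative distance $\delta$ whose guaranteed rate is at most
\begin{equation}\label{eq:line}
\frac r{r+1}\Big(1-\delta-\frac1\lambda\Big).
\end{equation}
The benchmark is the Gilbert--Varshamov type bound \cite{TBF16}, which gives the rate
\begin{equation}\label{eq:GV}
1-\min_{0<z\le1}\Big\{\frac{\log_q\big((1+(q-1)z)^{r+1}+(q-1)(1-z)^{r+1}\big)}{r+1}-\delta\log_qz\Big\}.
\end{equation}

The following definition isolates the property of modular towers that we use.

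\begin{defn}\label{def:rank}
A Galois tower has \emph{rank at most $s$} if one of the following holds.
\begin{itemize}
\item[(I)] The group $G$ has a continuous representation $\rho$ with infinite image and of dimension at most $s$ over a local field of characteristic $p$.
\item[(II)] There are an abelian variety $A/F_0$, a number field $K\subseteq\End_{F_0}(A)\otimes\Q$ with $2\dim A\le s[K:\Q]$, and a prime $\ell\ne p$, such that the $\ell$-power torsion of $A$ generates an infinite extension of $F_0\Fb_q$ contained in $L\Fb_q$.
\end{itemize}
We denote by $A_s(q)$ the supremum of the limits of these towers.
\end{defn}

Type (I) contains the division towers of Drinfeld modules of rank $s$. It requires no geometric origin and puts no condition on the ramification. Type (II) with $s=2$ contains the towers of classical modular curves of level $\ell^i$, and the towers that $\ell$-power level structures induce on curves in Hilbert modular varieties.

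\subsection{Known results}
For square $q$, equality holds in \eqref{eq:DV} by work of Ihara \cite{Ih81} and Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ82}. The explicit optimal towers of Garcia and Stichtenoth \cite{GS96} arise from Drinfeld modules of rank two \cite{El01}. Zink \cite{Zi85} proved $A(p^3)\ge2(p^2-1)/(p+2)$. For all odd $n\ge3$, Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS15} obtained
\begin{equation}\label{eq:BBGS}
A(q)\ge2\Big(\frac1{p^m-1}+\frac1{p^{m+1}-1}\Big)^{-1}
\end{equation}
from Drinfeld modules of rank $n$. This is about $2\sqrt{q/p}$ for large $p$. For prime fields, Serre \cite[Theorem 5.10.1]{Se20} proved $A(p)\ge c\log p$ with class field towers, whereas the recursive towers of \cite{BR20} have small limits.

In the other direction, Lenstra \cite{Le02} showed that one particular recursive construction cannot work over prime fields. We know of no upper bound better than \eqref{eq:DV} for the towers in Definition \ref{def:rank}. See \cite{Be22} for a survey.

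\subsection{Our results}
Put $\kappa_s=\max(1,2s-4)$, so that $\kappa_2=1$ and $\kappa_3=2$.

\begin{theorem}\label{thm:main}
Every Galois tower over $\F_q$ of rank at most $s$ satisfies
\[
\lambda\le\kappa_s\,\frac{p^{m+1}+1}{p-1}.
\]
\end{theorem}

To see how sharp this is, we need the towers behind \eqref{eq:BBGS} in the form required by Definition \ref{def:rank}. The modules and the bound in the next proposition are those of \cite{BBGS15}; see also \cite{BBGS14} for Galois towers. A short direct proof is given in the Appendix.

\begin{prop}\label{prop:lower}
For $1\le j<n$ there is a Galois tower over $\F_q$ of rank at most $n$ with
$\lambda\ge2\big(\frac1{p^j-1}+\frac1{p^{n-j}-1}\big)^{-1}$.
\end{prop}

\begin{cor}\label{cor:order}
For every prime $p$ the following hold.
\begin{itemize}
\item[{\rm(i)}] $A_s(p)\le\kappa_s(p+1)/(p-1)\le3\kappa_s$.
\item[{\rm(ii)}] If $s\ge n\ge2$, then $p^{\lfloor n/2\rfloor}-1\le A_s(p^n)\le3\kappa_s\,p^{\lfloor n/2\rfloor}$.
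\item[{\rm(iii)}] $2p-4\le A_3(p^3)\le2p+6$.
\end{itemize}
\end{cor}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:main}, using $p^{m+1}+1\le3(p-1)p^m$ for (i) and (ii). The lower bounds follow from Proposition \ref{prop:lower} with $j=m$.
\end{proof}

\subsection{Comparison}
For even $n$, Theorem \ref{thm:main} is weaker than \eqref{eq:DV}, although for $s=2$ the two bounds are asymptotically equal as $p\to\infty$. For odd $n$ and fixed $s$, it improves \eqref{eq:DV} by a factor of order $\sqrt p$. Thus \eqref{eq:BBGS} has the right order of magnitude among towers of bounded rank. By Corollary \ref{cor:order}(iii), Zink's bound is within an additive constant of the truth in rank three.

Over large prime fields, Corollary \ref{cor:order}(i) shows that Serre's class field towers are better than all towers of rank $o(\log p)$. It also has the following consequence for codes. This contrasts with \cite[Proposition 1.3]{LMX17}, where \eqref{eq:GV} is exceeded for large square $q$.

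\begin{cor}\label{cor:GV}
Let $q\ge2^{9\kappa_s}$ be a prime. For every Galois tower over $\F_q$ of rank at most $s$, every $r\ge1$ and every $0\le\delta\le1-1/q$, the quantity \eqref{eq:line} is at most \eqref{eq:GV}.
\end{cor}
\begin{proof}
Take $z=q^{-r/(r+1)}$ in \eqref{eq:GV}. The argument of the first logarithm is then at most $2^{r+2}q$. Since $r+2\le3r$, the bound \eqref{eq:GV} is at least $\frac r{r+1}(1-\delta-3/\log_2q)$. On the other hand, $\lambda\le3\kappa_s\le\frac13\log_2q$.
\end{proof}

\begin{rmk}
We do not improve \eqref{eq:DV} for $A(q)$ itself. Our bound gives nothing new when $s$ exceeds about $\sqrt p$. It does not cover $\ell$-adic representations other than those in (II). For a tower that is not Galois, it bounds only the limit of the Galois closure.
\end{rmk}

The proof attaches to the tower a vector bundle with a connection and a Frobenius structure, over a valued field of coefficients. We compare two sequences of lattices in this bundle, obtained by repeated Frobenius descent from above and from below. At a split place, $n$ steps of Frobenius do not move a lattice. If there are many split places, then a comparison across at most $m+1$ steps can be read off at one of them. Two such comparisons span a full period, and this forces the existence of a Frobenius-stable lattice.

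Several ingredients have precedents. The relation between representations and Frobenius-periodic bundles is due to Lange and Stuhler \cite{LS77}, and algebraic families of such bundles appear in \cite{La01}. Modifying a lattice along a subsheaf of its reduction is Langton's technique \cite{La75}. Slope estimates by second fundamental forms are standard in the study of Frobenius pull-backs \cite{SB98}. The passage from unit eigenvalues to finite monodromy is as in \cite{Ko17}. The new step is Theorem \ref{thm:key}.

\section{Preliminaries}
This section collects what we need on Galois towers, on slopes of vector bundles, and on lattices.

\subsection{Galois towers}
By the Hurwitz formula, $(g(F_i)-1)/[F_i:F_0]$ is non-decreasing, with a limit $\gamma\in(0,\infty]$. The ratio $N(F_i)/[F_i:F_0]$ is non-increasing. In particular, $\lambda>0$ implies $\gamma<\infty$.

Let $S_i$ be the set of rational places of $F_i$ that split completely in $L$. For a place $Q$ of $F_i$, put
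\[
c_Q=\sup_{j\ge i}\frac{d(Q_j|Q)}{e(Q_j|Q)},\qquad D_i=\sum_Q\lceil c_Q\rceil\,Q.
\]
Here $Q_j$ is a place of $F_j$ above $Q$, and $d$ and $e$ denote the different exponent and the ramification index. The first lemma says that ramification is negligible high in the tower.

\begin{lemma}\label{lem:deep}
If $\lambda>0$, then $D_i$ is a divisor, $\deg D_i/g(F_i)\to0$, and $|S_i|/g(F_i)\to\lambda$.
\end{lemma}
\begin{proof}
By transitivity of the different, the quotient defining $c_Q$ is non-decreasing in $j$. The Hurwitz formula therefore gives
\[
\sum_Qc_Q\deg Q=2\gamma[F_i:F_0]-(2g(F_i)-2)=o(g(F_i)).
\]
Each $c_Q$ is either $0$ or at least $1/2$, so $\lceil c_Q\rceil\le2c_Q$. This proves the first two claims.

Now let $P$ be one of the finitely many rational places of $F_0$. If its decomposition group in $G$ is infinite, then $o([F_i:F_0])$ places of $F_i$ lie above $P$. If the group is finite, then for large $i$ every place of $F_i$ above $P$ splits completely in $L$. Hence $N(F_i)-|S_i|=o(g(F_i))$.
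\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $\lambda>0$. Let $\rho$ be a continuous finite-dimensional representation of $G$ over a local field. If the characteristic polynomials of the Frobenius elements at the unramified places lie in a finite set, then $\rho$ has finite image.
\end{lemma}
\begin{proof}
By Chebotarev's theorem and continuity, the characteristic polynomials of all elements lie in this finite set. Hence some open subgroup acts by unipotent matrices, and its image is solvable by Kolchin's theorem.

If this image were infinite, its closed derived series would give an open subgroup of $G$ with an infinite abelian quotient. Then $L$ would contain abelian extensions $F''$ of a fixed function field $F'$, of unbounded degree and with constant field $\F_q$. For such extensions, $g(F'')/[F'':F']$ tends to infinity with the degree, by Frey, Perret and Stichtenoth \cite{FPS92}. This contradicts $\gamma<\infty$.
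\end{proof}

\subsection{Slopes of vector bundles}
Let $X$ be a smooth projective geometrically connected curve of genus $g\ge1$ over $\F_q$. Let $S$ be a non-empty set of rational points, and let $D$ and $\Delta$ be effective divisors whose supports avoid $S$. Let $U$ be the complement of these supports, and put $\chi=2g-2+\deg D\ge0$.

For a field $k\supseteq\F_q$, put $X_k=X\times_{\F_p}\Spec k$. Since the product is over $\F_p$, this is a disjoint union of $n$ curves of genus $g$. Let $\sigma$ be the product of the absolute Frobenius of $X$ with the identity of $k$. It permutes the components cyclically, and maps each to the next by the relative Frobenius, of degree $p$.

A divisor on $X$ pulls back to a divisor of the same degree on each component. The inverse image $S_k$ of $S$ has $|S|$ points on each component. These points are permuted by $\sigma$ and fixed by $\sigma^n$.

For a vector bundle $W$ on $X_k$, let $\mu_{\max}(W)$ be the largest slope of a non-zero subsheaf supported on one component, with $\mu_{\max}(0)=-\infty$. Put
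\[
\mu^+(W)=\lim_{j\to\infty}p^{-j}\mu_{\max}(\sigma^{j*}W).
\]
The sequence is non-decreasing. It is bounded above because $W$ embeds in a sum of line bundles. The usual properties of $\mu_{\max}$ give the following.
\begin{itemize}
\item[(S1)] $\mu^+(\sigma^*W)=p\,\mu^+(W)$, and twisting by a divisor on $X$ adds its degree to $\mu^+$.
\item[(S2)] If $W'\subseteq W$, then $\mu^+(W')\le\mu^+(W)$. If $W$ is filtered with locally free quotients $Q_i$, then $\mu^+(W)\le\max_i\mu^+(Q_i)$.
\item[(S3)] If there is a non-zero map $W\to W'$, then $\mu^+(W^*)+\mu^+(W')\ge0$.
\end{itemize}

The bundle $\sigma^*W$ has a canonical connection, for which pull-backs of sections are horizontal. By Cartier's theorem \cite[Theorem 5.1]{Ka70}, its horizontal subbundles are exactly the pull-backs of subbundles of $W$.

\subsection{Frobenius bundles and lattices}\label{sec:lattices}
Let $O$ be a discrete valuation ring with uniformizer $\pi$, residue field $k\supseteq\F_q$ and fraction field $E$. We define a smooth $O$-scheme $\bX$ with special fibre $X_k$, and \emph{Frobenius bundles} of rank $s$ on its generic fibre, in two cases.

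\smallskip
(a) \emph{The ring $O$ is an $\F_q$-algebra.} Put $\bX=X\times_{\F_p}\Spec O$. A Frobenius bundle is a vector bundle $\mV$ of rank $s$ on $X_E$ with a connection $\nabla:\mV\to\mV\otimes\Omega(D)$ and a horizontal isomorphism $\varphi:\sigma^*\mV\to\mV$ over $U$. We require the poles of $\varphi$ and $\varphi^{-1}$ to be bounded by $\Delta$.

\smallskip
(b) \emph{The field $E$ is finite over $W(\F_q)[1/p]$, the divisor $D$ is reduced, and $\Delta=0$.} Lift $(X,D)$ to the Witt ring $W(\F_q)$, and let $\bX$ be the product of the lift with $\Spec O$ over $\Z_p$. A Frobenius bundle is a logarithmic $F$-isocrystal on $(X,D)$ with coefficients in $E$. That is, $(\mV,\nabla)$ is the generic fibre of a vector bundle of rank $s$ on $\bX$ with a topologically quasi-nilpotent logarithmic connection, and $\varphi:\sigma^*\mV\to\mV$ is a horizontal isomorphism. Here $\sigma^*$ is computed with local lifts of Frobenius, glued by Taylor isomorphisms.

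\smallskip
In both cases the dual of a Frobenius bundle is a Frobenius bundle. A \emph{lattice} is a vector bundle $M$ on $\bX$ with generic fibre $\mV$ such that $\nabla M\subseteq M\otimes\Omega(D)$.

The scheme $\bX$ is regular of dimension two, so reflexive sheaves on it are locally free. Hence an extension of $\mV$ to a vector bundle on $\bX$ is the same as a choice of stalks at the $n$ generic points of $X_k$. Inclusions and stability under $\nabla$ can be tested on these stalks, and we form sums and intersections there. Any two lattices satisfy $\pi^aM\subseteq N\subseteq\pi^{-a}M$ for some $a$, and chains of lattices between such bounds are finite.

Let $\Phi M$ be the lattice with the same stalks as $\varphi(\sigma^*M)$. In case (a) this is a lattice for any extension $M$ of $\mV$, so lattices exist. In case (b) they exist by definition. There $\Phi M$ does not depend on the local lifts of Frobenius, because the coefficients $u^i/i!$ of the Taylor isomorphism are integral when $u$ is divisible by $p$.

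Write $\bar M=M/\pi M$, a vector bundle with connection on $X_k$. The following properties come from the definitions and the faithful flatness of Frobenius.
\begin{itemize}
\item[(L1)] The operator $\Phi$ commutes with sums, intersections, duals, multiplication by $\pi$, and automorphisms of $(\mV,\nabla,\varphi)$. Moreover, $\Phi M\subseteq\Phi N$ if and only if $M\subseteq N$.
\item[(L2)] An inclusion $M\subseteq N$ induces a horizontal map $\bar M\to\bar N$, which is zero if and only if $M\subseteq\pi N$. The lattices between $\pi M$ and $M$ correspond to the horizontal subbundles of $\bar M$.
\item[(L3)] Over $U$ there is a horizontal isomorphism $\sigma^*\bar M\to\overline{\Phi M}$, functorial in $M$, where the source has its canonical connection. The poles of this map and of its inverse are bounded by $\Delta$.
\item[(L4)] For $x\in S_k$, the fibre $M_x$ is an $O$-lattice in the $E$-vector space $\mV_x$, and $M_x/\pi M_x$ is the fibre of $\bar M$ at $x$. The map $\varphi$ induces an isomorphism $\mV_{\sigma(x)}\to\mV_x$ taking $M_{\sigma(x)}$ onto $(\Phi M)_x$.
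\end{itemize}
In case (b), fibres are taken at any lift of $x$, and the Taylor isomorphism identifies the different choices.

The degree of $\bar M$ on a component does not depend on $M$. By (L3), the degrees of $\sigma^*\bar M$ and $\overline{\Phi M}$ differ by at most $s\deg\Delta$ on each component. Looking at a component where $|\deg\bar M|$ is largest, we get
\begin{equation}\label{eq:deg}
|\deg\bar M|\le s\deg\Delta\qquad\text{on every component}.
\end{equation}

Finally, if $y\in U$ is a closed point of degree $e$ over $\F_q$, then $\varphi^{ne}$ acts linearly on the fibre of $\mV$ at $y$. We call this map the \emph{Frobenius of $\mV$ at $y$}.

\section{The upper bound}
We first prove a general statement on Frobenius bundles. We then apply it to the two types of towers.

\subsection{Frobenius bundles with many split points}
Fix a Frobenius bundle $\mV$ of rank $s$. For lattices $M$ and $N$, put
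\[
\alpha(N)=\max\{0,\mu^+(\bar N)\},\qquad\beta(M)=\alpha(M^*).
\]
By (L3) and (S1), we have $\alpha(\Phi N)\le p\,\alpha(N)+\deg\Delta$, and likewise for $\beta$. Hence, for $a\ge0$,
\begin{equation}\label{eq:grow}
\alpha(\Phi^aN)\le p^a(\alpha(N)+\deg\Delta),\qquad\beta(\Phi^aM)\le p^a(\beta(M)+\deg\Delta).
\end{equation}

By (L1), the lattices $P$ with $\Phi P\subseteq N$ form a non-empty set that is bounded above and closed under sums. Let $N^-$ be its largest element. Dually, let $M^+$ be the smallest lattice $P$ with $M\subseteq\Phi P$. Then $(M^+)^*=(M^*)^-$. These two operations improve slopes.

\begin{lemma}\label{lem:slope}
We have
\[
\alpha(N^-)\le\frac{\alpha(N)}p+\frac{\kappa_s}2\chi+\deg\Delta,\qquad
\beta(M^+)\le\frac{\beta(M)}p+\frac{\kappa_s}2\chi+\deg\Delta.
\]
\end{lemma}
\begin{proof}
By duality it suffices to prove the first inequality. Put $P=N^-$. The inclusion $\Phi P\subseteq N$ gives a map $\sigma^*\bar P\to\bar N(\Delta)$ that is horizontal over $U$. By Cartier's theorem, its kernel is $\sigma^*K_1$ for a subbundle $K_1$ of $K_0=\bar P$. Therefore
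\begin{equation}\label{eq:Q0}
\mu^+(K_0/K_1)\le\frac{\alpha(N)+\deg\Delta}p.
\end{equation}

We claim that $K_1$ contains no non-zero horizontal subbundle of $\bar P$. By (L2), such a subbundle would correspond to a lattice $P'$ with $\pi P\subsetneq P'\subseteq P$. The map $\overline{\Phi P'}\to\bar N$ would be zero, so $\Phi(\pi^{-1}P')\subseteq N$. This contradicts the maximality of $P$.

For $i\ge1$, let $K_{i+1}$ be the kernel of the linear map $K_i\to(\bar P/K_i)\otimes\Omega(D)$ induced by $\nabla$. Put $Q_i=K_i/K_{i+1}$ for $i\ge0$. Since $\nabla K_i\subseteq K_{i-1}\otimes\Omega(D)$, we obtain injections
\begin{equation}\label{eq:chain}
Q_i\hookrightarrow Q_{i-1}\otimes\Omega(D)\qquad(i\ge1).
\end{equation}
By the claim, the ranks of the $K_i$ on each component decrease strictly until they reach zero. Thus $K_s=0$.

For $i\le s-2$, the relations \eqref{eq:Q0} and \eqref{eq:chain} give
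\[
\mu^+(Q_i)\le\frac{\alpha(N)}p+\deg\Delta+(s-2)\chi.
\]
On a component where $Q_{s-1}\ne0$, all the $Q_i$ are line bundles, and $\deg Q_{s-1}\le\deg Q_i+(s-1-i)\chi$. Averaging over $i$ and using \eqref{eq:deg}, we get
\[
\deg Q_{s-1}\le\deg\Delta+\frac{s-1}2\chi.
\]
Both $s-2$ and $(s-1)/2$ are at most $\kappa_s/2$, so the lemma follows from (S2).
\end{proof}

We compare lattices by means of the integers
\begin{align*}
h(M,N)&=\min\{a\in\Z:\ \pi^aM\subseteq N\},\\
h_S(M,N)&=\min\{a\in\Z:\ \pi^aM_x\subseteq N_x\text{ for all }x\in S_k\}.
\end{align*}
Clearly $h_S\le h$. By (L1) and (L4), neither quantity changes when $\Phi$ is applied to both arguments. The definitions of $M^+$ and $N^-$ give
\begin{equation}\label{eq:adj}
h(M,\Phi P)=h(M^+,P),\qquad h(\Phi P,N)=h(P,N^-).
\end{equation}

\begin{lemma}\label{lem:drop}
If $\beta(M)+\alpha(N)<p|S|$, then $h(M,N)=h_S(M,N)$.
\end{lemma}
\begin{proof}
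After scaling $M$ we may assume that $h(M,N)=0$. Then the horizontal map $u:\bar M\to\bar N$ is non-zero. Suppose that $h_S(M,N)<0$, so that $u$ vanishes at every point of $S_k$.

Consider such a point on a component where $u\ne0$. Write $u=t^\nu u_0$, where $t$ is a local parameter and $u_0$ does not vanish at the point. The connections are regular there, and
\[
0=\nabla u=\nu t^{\nu-1}u_0\,dt+t^\nu\nabla u_0.
\]
Hence $p$ divides $\nu$. So $u$ defines a non-zero map $\bar M\to\bar N(-pS)$. By (S3), $\beta(M)+\alpha(N)\ge p|S|$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:key}
Let $\theta$ be an automorphism of $(\mV,\nabla,\varphi)$. Suppose that the Frobenius of $\mV$ at every point of $S$ equals the restriction of $\theta$, and that
\begin{equation}\label{eq:many}
|S|>\frac{p^{m+1}+1}{p-1}\Big(\frac{\kappa_s}2\chi+2\deg\Delta\Big).
\end{equation}
Then there is a lattice $P$ with $\Phi^nP=\theta P$.
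\end{theorem}
\begin{proof}
By the hypothesis on Frobenius and (L4), every lattice $N$ satisfies
\begin{equation}\label{eq:period}
(\Phi^n\theta^{-1}N)_x=N_x\qquad\text{for all }x\in S_k.
\end{equation}
Start with any lattice $M_0=N_0$, and put $M_{j+1}=M_j^+$ and $N_{j+1}=N_j^-$. Let $H_j=h(M_j,N_j)$. By \eqref{eq:adj},
\begin{equation}\label{eq:H}
h(\Phi^aM_{i+a},N_i)=H_{i+a}\qquad(i,a\ge0).
\end{equation}

\emph{Step 1: slopes.} By Lemma \ref{lem:slope}, the upper limits of $\alpha(N_j)+\deg\Delta$ and $\beta(M_j)+\deg\Delta$ are at most
\[
\frac p{p-1}\Big(\frac{\kappa_s}2\chi+2\deg\Delta\Big).
\]
Also $\alpha(\theta^{-1}N)=\alpha(N)$. Combine this with \eqref{eq:grow} and \eqref{eq:many}. For all large $i$ and $j$, and all $0\le a\le m+1$, Lemma \ref{lem:drop} then applies to the pairs
\[
(\Phi^aM_j,\,N_i)\qquad\text{and}\qquad(M_j,\,\Phi^a\theta^{-1}N_i).
\]

\emph{Step 2: the sequence $H_j$ is bounded above.} Let $i$ be large and put $N'=\theta^{-1}N_i$. Since $1\le n-m\le m+1$, we have
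\begin{align*}
H_{i+m+1}&=h_S(\Phi^{m+1}M_{i+m+1},N_i)&&\text{by \eqref{eq:H} and Step 1}\\
&=h_S(\Phi^{m+1}M_{i+m+1},\Phi^nN')&&\text{by \eqref{eq:period}}\\
&\le h(M_{i+m+1},\Phi^{n-m-1}N')\\
&=h(M_{i+m},\Phi^{n-m}N')&&\text{by \eqref{eq:adj}}\\
&=h_S(M_{i+m},\Phi^{n-m}N')&&\text{by Step 1}\\
&=h_S(\Phi^mM_{i+m},N_i)&&\text{by applying $\Phi^m$, and \eqref{eq:period}}\\
&\le H_{i+m}&&\text{by \eqref{eq:H}}.
\end{align*}

\emph{Step 3: the stable lattice.} The lattices $\Phi^jM_j$ increase with $j$, because $M_j\subseteq\Phi M_{j+1}$. By \eqref{eq:H} and Step 2, they all lie in $\pi^{-H}N_0$ for some integer $H$. Hence there is a lattice $P$ with $P=\Phi^jM_j$ for all large $j$. Put $P'=\Phi^n\theta^{-1}P$. It too lies in the image of $\Phi^j$ for all large $j$.

Let $a=h(P,P')$, and consider the non-zero map $u:\overline{\pi^aP}\to\bar P'$. By (L1) and (L3), its restriction to $U$ is a pull-back under $\sigma^j$ for every large $j$. On a component where $u\ne0$, its order of vanishing at a point of $S_k$ is therefore divisible by every power of $p$, and so is zero. Thus $a=h_S(P,P')$, which is $0$ by \eqref{eq:period}. The same argument gives $h(P',P)=0$. Hence $P'=P$.
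\end{proof}

\subsection{Towers of type (I)}
In this subsection and the next, fix a tower with $\lambda>0$ and an index $i$ with $g(F_i)\ge1$. Let $X$ be the curve of $F=F_i$, and put $S=S_i$, $D=D_i$ and $\Gamma=\Gal(L/F)$. We assume that
\begin{equation}\label{eq:star}
|S|>\frac{p^{m+1}+1}{p-1}\Big(\frac{\kappa_s}2(2g-2+\deg D)+2p\deg D\Big).
\end{equation}
For a closed point $y$ outside $D$, let $g_y\in\Gamma$ be a Frobenius element. Since $\kappa_s$ is non-decreasing in $s$, we may assume that $s$ is exactly the dimension of $\rho$ in type (I), and exactly $2\dim A/[K:\Q]$ in type (II).

\begin{prop}\label{prop:I}
In type {\rm(I)}, the characteristic polynomials of the $\rho(g_y)$ lie in a finite set.
\end{prop}
\begin{proof}
After a finite extension, the coefficient field is $E_1=\F((T))$ with $\F\supseteq\F_q$ finite. Choose a $\Gamma$-stable $\F[[T]]$-lattice $V$ in the representation.

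\emph{Step 1: local estimates.} Cover $X$ by affine open sets $Y$, each with a function $t$ such that $dt$ generates $\Omega_Y$ and $D|_Y$ is the divisor of $t^c$ for some $c\ge0$. Let $B$ be the integral closure of $\mathcal O(Y)$ in $L$, and put $\partial=d/dt$. By the definition of $D$, the different of every $F_j/F$ divides $t^c$ over $Y$. This has three consequences.
\begin{itemize}
\item[(i)] For every $j\ge i$, some element of $B\cap F_j$ has trace $t^c$ in $F$.
\item[(ii)] We have $t^c\partial B\subseteq B$.
\item[(iii)] If $f\in B$ is written as $f=\sum_{a=0}^{p-1}t^af_a^p$ with $f_a\in L$, then $t^cf_a\in B$.
\end{itemize}
The first two are standard properties of the different. For the third, use the formula
\[
f_a^p=\frac1{a!}\sum_{b=0}^{p-1-a}\frac{(-t)^b}{b!}\,\partial^{a+b}f.
\]
By (ii), it gives $t^{c(p-1)}f_a^p\in B$, and $B$ is integrally closed.

\emph{Step 2: the bundle.} The modules
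\[
\mN_a(Y)=(B\otimes_{\F_p}V/T^aV)^\Gamma\qquad(a\ge1)
\]
define coherent sheaves on $X$. By Galois descent, $\mN_1$ is a vector bundle of rank $s$ on $X_\F$.

Let $b\ge a$, and choose $j$ such that $\Gamma$ acts on $V/T^bV$ through $\Gal(F_j/F)$. Given $z\in\mN_a(Y)$, lift it to $\tilde z\in(B\cap F_j)\otimes V/T^bV$, and let $u$ be an element as in (i). The sum of the conjugates of $u\tilde z$ lies in $\mN_b(Y)$ and reduces to $t^cz$. Thus the images of the $\mN_b$ in $\mN_a$ all contain $\mN_a(-D)$. They therefore stabilize, say to $\mN_a'$.

The module
\[
\mN(Y)=\varprojlim_a\mN_a(Y)=\Big(\varprojlim_aB\otimes_{\F_p}V/T^aV\Big)^\Gamma
\]
is $T$-adically complete and has no $T$-torsion. It satisfies $\mN(Y)/T^a\mN(Y)=\mN_a'(Y)$, and $\mN_1'$ is a vector bundle of rank $s$. So these modules define a vector bundle on the $T$-adic completion of $X\times_{\F_p}\Spec\F[[T]]$.

By (ii), the operator $d\otimes1$ is a connection $\mN\to\mN\otimes\Omega(D)$. The $p$-th power map on $B$ gives a horizontal map $\varphi:\sigma^*\mN\to\mN$. The maps $f\mapsto t^cf_a$ in (iii) are additive and commute with $\Gamma$. Hence each $z\in\mN(Y)$ satisfies $t^{pc}z=\sum_at^a\varphi(z_a)$ for suitable $z_a\in\mN(Y)$. So the image of $\varphi$ contains $\mN(-pD)$.

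By Grothendieck's existence theorem, all these data are algebraic. Inverting $T$ gives a triple $(\mV,\nabla,\varphi)$ on $X_{E_1}$ as in case (a) of Section \ref{sec:lattices}, with $\Delta=pD$.

Let $y\in U$ have degree $e$. The fibre of $\mN_a$ at $y$ consists of the invariants of $g_y$ in $\Fb_q\otimes_{\F_p}V/T^aV$, where $g_y$ acts on $\Fb_q$ as the $q^e$-th power. On these invariants, $\varphi^{ne}$ acts as $\rho(g_y)^{-1}$. So the Frobenius of $\mV$ at $y$ has the same characteristic polynomial as $\rho(g_y)^{-1}$. At the points of $S$ it is the identity.

\emph{Step 3: varying the valuation.} The triple $(\mV,\nabla,\varphi)$ is defined over a finitely generated subfield $E\subseteq E_1$ containing $\F_q$. Let $O$ be any discrete valuation ring with fraction field $E$. By \eqref{eq:star}, Theorem \ref{thm:key} applies with $\theta=1$ and gives a lattice $P$ with $\Phi^nP=P$. The Frobenius at $y$ preserves the fibre of $P$. Hence the characteristic polynomial of $\rho(g_y)^{-1}$ has coefficients in $O$.

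An element of $E$ that is transcendental over $\F_p$ has a pole at some discrete valuation of $E$. Since $O$ was arbitrary, the coefficients are algebraic over $\F_p$. They therefore lie in the finite field $\F$.
\end{proof}

\subsection{Towers of type (II)}
Here $\Gal(L\Fb_q/F)=\Gamma\times\widehat\Z$ acts on the Tate module $T_\ell A$. Let $\rho$ be the action of $\Gamma$, which has infinite image. Take $i$ so large that $\Gamma$ acts trivially on $A[\ell^2]$. We use the following known results.
\begin{itemize}
\item The variety $A$ has good reduction wherever $T_\ell A$ is unramified. It has semistable reduction wherever inertia acts trivially on $A[\ell^2]$ \cite[Expos\'e IX]{SGA7}.
\item The endomorphisms of $T_\ell A$ that commute with the Galois group of $F$ are those in $\End_F(A)\otimes\Z_\ell$ \cite{Za14}.
\item If $A$ is semistable and has good reduction outside a reduced divisor, then its Dieudonn\'e crystal extends functorially to a locally free logarithmic $F$-crystal on $X$ \cite[Section 4]{KT03}. We use the contravariant version, whose fibre at a good point $y$ is $H^1_{\rm crys}(A_y)$.
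\item An endomorphism of an abelian variety over a finite field has the same characteristic polynomial, with rational coefficients, on the $\ell$-adic Tate module and on $H^1_{\rm crys}$ \cite{KM74}.
\end{itemize}

\begin{prop}\label{prop:II}
In type {\rm(II)}, the characteristic polynomials of the $\rho(g_y)$ lie in a finite set.
\end{prop}
\begin{proof}
Let $\theta$ be the action on $T_\ell A$ of the Frobenius generator of $\widehat\Z$. This generator is central, so $\theta\in\End_F(A)\otimes\Z_\ell$. For $x\in S$ we have $g_x=1$, so $\theta$ acts as the Frobenius endomorphism $\Fr_x$ of the reduction $A_x$.

Specialization embeds $\End_F(A)$ in $\End(A_x)$, and $\End(A_x)\otimes\Z_\ell$ acts faithfully on the Tate module. An element of $\End(A_x)$ lying in the $\Q_\ell$-span of $\End_F(A)$ lies in its $\Q$-span. Hence $\theta\in\End_F(A)\otimes\Q$, and $\theta$ specializes to $\Fr_x$ for every $x\in S$. It commutes with $K$, because it comes from a Galois element.

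Let $E$ be a finite extension of $W(\F_q)[1/p]$ containing all conjugates of $K$. Extend the coefficients of the logarithmic Dieudonn\'e crystal of $A$ to $E$, and decompose it under $K$ as $\bigoplus_{\iota:K\to E}\mV_\iota$. The elements of $K$ have rational characteristic polynomials, so every $\mV_\iota$ has rank $2\dim A/[K:\Q]=s$. Each $\mV_\iota$ is a Frobenius bundle as in case (b), for the reduced divisor underlying $D$. It has the automorphism $\theta$, which agrees with Frobenius at every point of $S$.

By \eqref{eq:star} and Theorem \ref{thm:key}, there are lattices $P_\iota$ in $\mV_\iota$ with $\Phi^nP_\iota=\theta P_\iota$. Let $y\in U$ have degree $e$, and put
\[
\zeta_y=\Fr_y\,\theta^{-e}\in\End(A_y)\otimes\Q.
\]
This element acts on $T_\ell A$ as $\rho(g_y)$. It maps the fibre of $\bigoplus_\iota P_\iota$ at $y$ onto itself, so its eigenvalues are units at all places above $p$.

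The elements $\Fr_y$ and $\theta^e$ commute, and the eigenvalues of both are Weil $q^e$-numbers. Hence the eigenvalues of $\zeta_y$ are also units at all other finite places, and have absolute value one at all infinite places. By Kronecker's theorem they are roots of unity. Only finitely many monic rational polynomials of degree $2\dim A$ have all their roots of this kind.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Suppose that $\lambda>\kappa_s(p^{m+1}+1)/(p-1)$. By Lemma \ref{lem:deep}, the inequality \eqref{eq:star} holds for all large $i$. Apply Proposition \ref{prop:I} or \ref{prop:II}, and then Lemma \ref{lem:finite}, to the tower starting at such an $F_i$. We find that $\rho(\Gal(L/F_i))$ is finite. Since $\Gal(L/F_i)$ has finite index in $G$, this contradicts Definition \ref{def:rank}.
\end{proof}

\section*{Appendix}
Here we prove Proposition \ref{prop:lower}.

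\begin{proof}
Let $F_0=\F_q(x)$, and consider the Drinfeld $\F_p[T]$-module of rank $n$ given by
\[
\phi_x(Z)=Z+xZ^{p^j}-Z^{p^n},
\]
the action of $T$. Its $T$-adic Tate module gives a representation of the absolute Galois group of $F_0$ in $\GL_n(\F_p[[T]])$, unramified away from $x=\infty$. At $x=0$, Frobenius acts as the scalar $1-T$.

Twist this representation by the character of the constant field extension that sends Frobenius to $(1-T)^{-1}$. Let $L$ be the fixed field of the kernel of the twist. Then $x=0$ splits completely in $L$, and $L\Fb_q$ is generated over $\Fb_q(x)$ by the $T$-power torsion points.

Embed $L\Fb_q$ in a complete algebraically closed extension $C$ of $\F_q((1/x))$. Put
\[
a=\frac1{p^j-1},\qquad b=\frac1{p^n-p^j},\qquad c=a+p^jb=\frac1{p^j-1}+\frac1{p^{n-j}-1}.
\]
The Newton polygon of $\phi_x$ shows that every torsion point satisfies $|z|\le|x|^b$. It also gives torsion points $z_1,z_2,\dots$ with $|z_1|=|x|^b$, $\phi_x(z_{k+1})=z_k$ and $|x|\,|z_{k+1}|^{p^j}=|z_k|$. Then
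\[
\log|z_k|/\log|x|=-a+(a+b)p^{-j(k-1)}.
\]
These numbers have unbounded denominators, so $L/F_0$ is infinite.

Fix $\varrho\in|C^*|$ with $\varrho<|x|^{-c}$. Let $\mathcal T$ be the algebra of power series in $\epsilon$ that converge on $|\epsilon|\le\varrho$, with its supremum norm. By the contraction principle, the additive map $\phi_{x+\epsilon}$ is a bijection of the ball $\|\eta\|<|x|^{-a}$ in $\mathcal T$. For each torsion point $z$, the element $\epsilon z^{p^j}$ lies in this ball. So, by induction on the order of $z$, there are elements $\eta_z$ of the ball with $\eta_0=0$ and
\[
\phi_{x+\epsilon}(\eta_z)=\eta_{\phi_x(z)}-\epsilon z^{p^j}.
\]
Then $z+\eta_z$ is a torsion point of $\phi_{x+\epsilon}$ that equals $z$ at $\epsilon=0$. By Hensel's lemma it is the Taylor expansion of $z$.

Non-zero elements of $\Fb_q[x+\epsilon]$ are units of $\mathcal T$. Hence Taylor expansion maps the whole field $L\Fb_q$ into $\mathcal T$. Each non-zero $f$ maps to a unit, and units of $\mathcal T$ have constant absolute value. Cauchy's inequality gives $|df/dx|\le|f|/\varrho$. Letting $\varrho$ increase, we get $|df/dx|\le|f|\,|x|^c$.

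Now write $L$ as an increasing union of finite Galois extensions $F_i/F_0$. Let $e$ and $d$ be the ramification index and the different exponent of $F_i$ above $\infty$. If $f$ is a local parameter there, then $df/dx$ has valuation $2e-d$. So $2e-d\ge1-ce$, and therefore $d/e\le2+c$. The Hurwitz formula gives $2g(F_i)-2\le c[F_i:F_0]$. Also $N(F_i)\ge[F_i:F_0]$, which forces $g(F_i)\to\infty$. Thus $\lambda\ge2/c$.
\end{proof}

\begin{thebibliography}{BBGS15}

\bibitem[BTV17]{BTV17} A. Barg, I. Tamo and S. Vl\u{a}du\c{t}, \emph{Locally recoverable codes on algebraic curves}, IEEE Trans. Inform. Theory 63 (2017), 4928--4939.

\bibitem[BBGS14]{BBGS14} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Galois towers over non-prime finite fields}, Acta Arith. 164 (2014), 163--179.

\bibitem[BBGS15]{BBGS15} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015), 1--29.

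\bibitem[BR20]{BR20} A. Bassa and C. Ritzenthaler, \emph{Good recursive towers over prime fields exist}, Math. Ann. 378 (2020), 599--604.

\bibitem[Be22]{Be22} P. Beelen, \emph{A survey on recursive towers and Ihara's constant}, arXiv:2203.03310.

\bibitem[DV83]{DV83} V. G. Drinfeld and S. G. Vl\u{a}du\c{t}, \emph{Number of points of an algebraic curve}, Funct. Anal. Appl. 17 (1983), 53--54.

\bibitem[El01]{El01} N. D. Elkies, \emph{Explicit towers of Drinfeld modular curves}, European Congress of Mathematics, Vol. II, Progr. Math. 202, Birkh\"auser, 2001, 189--198.

\bibitem[FPS92]{FPS92} G. Frey, M. Perret and H. Stichtenoth, \emph{On the different of abelian extensions of global fields}, Lecture Notes in Math. 1518, Springer, 1992, 26--32.

\bibitem[GS96]{GS96} A. Garcia and H. Stichtenoth, \emph{On the asymptotic behaviour of some towers of function fields over finite fields}, J. Number Theory 61 (1996), 248--273.

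\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Ih81]{Ih81} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo 28 (1981), 721--724.

\bibitem[KT03]{KT03} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003), 537--592.

\bibitem[Ka70]{Ka70} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[KM74]{KM74} N. M. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974), 73--77.

\bibitem[Ko17]{Ko17} T. Koshikawa, \emph{Overconvergent unit-root $F$-isocrystals and isotriviality}, Math. Res. Lett. 24 (2017), 1707--1727.

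\bibitem[LS77]{LS77} H. Lange and U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.

\bibitem[La75]{La75} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem[La01]{La01} Y. Laszlo, \emph{A non-trivial family of bundles fixed by the square of Frobenius}, C. R. Acad. Sci. Paris 333 (2001), 651--656.

\bibitem[Le02]{Le02} H. W. Lenstra, Jr., \emph{On a problem of Garcia, Stichtenoth, and Thomas}, Finite Fields Appl. 8 (2002), 166--170.

\bibitem[LMX17]{LMX17} X. Li, L. Ma and C. Xing, \emph{Construction of asymptotically good locally repairable codes via automorphism groups of function fields}, arXiv:1711.07703.

\bibitem[MX20]{MX20} L. Ma and C. Xing, \emph{Constructive asymptotic bounds of locally repairable codes via function fields}, IEEE Trans. Inform. Theory 66 (2020); arXiv:1908.01471.

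\bibitem[Se20]{Se20} J.-P. Serre, \emph{Rational points on curves over finite fields}, Documents Math\'ematiques 18, Soc. Math. France, 2020.

\bibitem[SB98]{SB98} N. I. Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology 37 (1998), 659--664.

\bibitem[TBF16]{TBF16} I. Tamo, A. Barg and A. Frolov, \emph{Bounds on the parameters of locally recoverable codes}, IEEE Trans. Inform. Theory 62 (2016), 3070--3083.

\bibitem[TVZ82]{TVZ82} M. A. Tsfasman, S. G. Vl\u{a}du\c{t} and Th. Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. 109 (1982), 21--28.

\bibitem[Za14]{Za14} Yu. G. Zarhin, \emph{Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. 12 (2014), 659--674.

\bibitem[Zi85]{Zi85} Th. Zink, \emph{Degeneration of Shimura surfaces and a problem in coding theory}, Lecture Notes in Comput. Sci. 199, Springer, 1985, 503--511.

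\end{thebibliography}

\end{document}
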